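\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Cab}{\mathcal{C}_{\mathrm{ab}}}
\newcommand{\Cam}{\mathcal{C}_{\mathrm{am}}}
\newcommand{\Creg}{\mathcal{C}_{\mathrm{reg}}}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Inn}{\operatorname{Inn}}
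\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}

\begin{document}

\title[Tensor product decompositions beyond full factors]{Countability of tensor product decompositions\\ beyond full factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isono and Marrakchi proved that a separable factor has only countably many full tensor factors up to stable unitary conjugacy. We prove countability theorems that allow nontrivial central sequences. First, if the central sequences of a $\II_1$ factor $Q$ lie in an abelian subalgebra, then $P \mapsto P \ovt Q$ is countable-to-one on stable isomorphism classes of separable factors of arbitrary type. Next, if they lie in an amenable subalgebra, we obtain countability for $\II_1$ factors after tensoring with the hyperfinite factor $R$. This covers the factors of all ICC linear groups. It rests on a relative version of Connes' uniqueness theorem: two tensor factors of a $\II_1$ factor that are amenable relative to each other become isomorphic after tensoring with $R$. Finally, we show that a separable factor has countably many tensor product decompositions up to stable unitary conjugacy exactly when it is not a tensor product of two non-full factors.
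\end{abstract}

\maketitle

\section{Introduction}

In how many ways can a factor $M$ be written as a tensor product? We use the language of \cite{IM19} for this question. A subfactor $P \subset M$ is a \emph{tensor factor} if $M=P \ovt P^c$, where $P^c=P' \cap M$, and $\TF(M)$ is the set of tensor factors. We write $P \sim Q$ for \emph{stable unitary conjugacy}, that is, unitary conjugacy of $P \ovt \B(\ell^2) \otimes 1$ and $Q \ovt \B(\ell^2) \otimes 1$ in $M \ovt \B(\ell^2) \ovt \B(\ell^2)$. All von Neumann algebras other than ultrapowers have separable predual. The set of stable isomorphism classes $[P]$ of such factors is denoted by $\Omega$, and $R$ is the hyperfinite $\II_1$ factor.

Starting with \cite{OP03}, tensor factors have been classified for many concrete $M$. The general result is \cite[Theorem A]{IM19}: for every $M$, the \emph{full} tensor factors form countably many classes for $\sim$. As a consequence, only countably many pairs $([P],[Q])$ with $Q$ full solve the equation $[P \ovt Q]=[M]$. Much less is known in the presence of central sequences. Hoff \cite[Theorem B]{Ho15} showed that a tensor product of two non-full $\II_1$ factors always has a second decomposition which is not stably unitarily conjugate to the first. Uniqueness theorems for specific families of non-full factors were obtained by Isono \cite{Is17}, Ioana and Spaas \cite{IS18} and Drimbe \cite{Dr19}.

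The purpose of this paper is to carry the countability theorem beyond fullness. We rely on two tools.

\subsubsection*{Locating central sequences.} Fullness of a $\II_1$ factor $N$ means that $N' \cap N^\omega=\C$. We ask instead, as in \cite{Ma17,IS18}, for a von Neumann subalgebra $D \subset N$ such that
\begin{equation} \label{central}
N' \cap N^\omega \subset D^\omega.
\end{equation}
Let $Q$ be a $\II_1$ factor which is a tensor factor of such an $N$, possibly $Q=N$. We say that $Q$ belongs to the class
\begin{itemize}
\item $\Cab$ if $D$ can be taken abelian;
\item $\Cam$ if $D$ can be taken amenable;
\item $\Creg$ if $D$ can be taken amenable and regular, with $D' \cap N$ co-amenable in $N$.
\end{itemize}
All three classes contain the full $\II_1$ factors and are closed under tensor products. The class $\Cab$ contains $\rL^\infty(X) \rtimes \Gamma$ for every ergodic pmp action of an ICC non-inner amenable group, strongly ergodic or not. The class $\Creg$ contains $R$ and the factor $L(G)$ of every ICC linear group. See Proposition \ref{examples}.

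\subsubsection*{From relative amenability to isomorphism.} For full tensor factors, relative amenability implies intertwining \cite[Lemma 5.2]{IM19}. This fails in general, so isomorphisms have to be produced in another way. We build them as limits of inner automorphisms, using Haagerup's approach \cite{Ha84} to Connes' theorem \cite{Co75}. When $D$ is abelian, we obtain them by disintegration over its spectrum.

\bigskip

Our first result says that factors in $\Cab$ cancel from tensor products up to a countable ambiguity. No assumption is made on $M$ or $P$, which may be of type $\III$.

\begin{letterthm} \label{main abelian}
For every factor $M$ with separable predual, the set
$$\{ [P] \in \Omega \mid [P \ovt Q]=[M] \text{ for some } Q \in \Cab \}$$
is countable. In particular:
\begin{itemize}
\item[$(\rm i)$] For every $Q \in \Cab$, the map $\Omega \ni [P] \mapsto [P \ovt Q] \in \Omega$ is countable-to-one.
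\item[$(\rm ii)$] For every $M \in \Cab$, only countably many pairs $([P],[Q]) \in \Omega \times \Omega$ satisfy $[P \ovt Q]=[M]$.
\end{itemize}
\end{letterthm}

Factors in $\Cab$ may have property Gamma, but they are never McDuff. To include McDuff factors we stabilize by $R$ instead of $\B(\ell^2)$. For tensor factors $P,A$ of a $\II_1$ factor $M$, write $P \approx A$ if there are an isomorphism $\alpha : P \ovt R \to A \ovt R$ and unitaries $w_n \in M \ovt R$ such that $\|w_n x w_n^*-\alpha(x)\|_2 \to 0$ for all $x \in P \ovt R$.

\begin{letterthm} \label{main amenable}
Let $M$ be any $\II_1$ factor with separable predual.
\begin{itemize}
\item[$(\rm i)$] The set $\{ P \in \TF(M) \mid P^c \in \Cam \}/{\approx}$ is countable. In particular, $\TF(M)/{\approx}$ is countable if $M \in \Cam$.
\item[$(\rm ii)$] The set $\{ Q \in \TF(M) \mid Q \in \Creg \}/{\approx}$ is countable.
\end{itemize}
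Consequently, as $M=P \ovt Q$ ranges over all decompositions with $Q \in \Creg$, the pair $(P \ovt R, Q \ovt R)$ takes countably many values up to isomorphism.
\end{letterthm}

On full tensor factors, $\approx$ coincides with $\sim$, by Theorem \ref{main connes} below and \cite[Lemma 5.2 and Proposition 3.5]{IM19}. So item $(\rm ii)$ contains the $\II_1$ case of \cite[Theorem A]{IM19}. Item $(\rm i)$ shows that for $Q \in \Cam$, the map $P \mapsto P \ovt Q$ is countable-to-one on isomorphism classes of McDuff $\II_1$ factors.

Some hypothesis on $Q$ is needed in both theorems, because the infinite subproducts of a suitable infinite tensor product are pairwise non-isomorphic McDuff factors \cite{Is17}. Nor can one allow amenable type $\III$ factors $Q$, since $R_\lambda \ovt R_\infty \cong R_\infty$ for all $\lambda \in (0,1)$.

The main ingredient of Theorem \ref{main amenable} is the next result, which makes no assumption on central sequences. For $A=\C$ and $P=M$, it says that $M \ovt R \cong R$ for every amenable $\II_1$ factor $M$.

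\begin{letterthm} \label{main connes}
Let $M$ be a $\II_1$ factor with separable predual and let $A \in \TF(M)$.
\begin{itemize}
\item[$(\rm i)$] A von Neumann subalgebra $P \subset M$ is amenable relative to $A$ if and only if there is a trace preserving embedding $P \to A \ovt R$ which is approximately unitarily equivalent, inside $M \ovt R$, to $x \mapsto x \otimes 1$.
\item[$(\rm ii)$] If $P \in \TF(M)$, then $P$ and $A$ are amenable relative to each other if and only if $P \approx A$. In that case $P \ovt R \cong A \ovt R$.
\end{itemize}
\end{letterthm}

Our last theorem determines exactly when countability holds for the original relation $\sim$. The implication $(\rm ii) \Rightarrow (\rm i)$ is a direct consequence of \cite[Theorem A]{IM19}. For the converse, we extend Hoff's construction to all types and to a continuous family of automorphisms.

\begin{letterthm} \label{main criterion}
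For a factor $M$ with separable predual, the following are equivalent:
\begin{itemize}
\item[$(\rm i)$] $\TF(M)/{\sim}$ is countable.
\item[$(\rm ii)$] In every decomposition $M=P \ovt Q$, at least one of $P$ and $Q$ is full.
\item[$(\rm iii)$] The relation $\sim$ on $\TF(M)$ is classifiable by countable structures.
\end{itemize}
If $M=P \ovt Q$ with $P$ and $Q$ non-full, then the orbit of $P$ under $\overline{\Inn}(M)$ meets continuum many classes for $\sim$.
\end{letterthm}

Thus, for \emph{every} non-full factor $P$, the factor $P \ovt R$ has continuum many inequivalent tensor factors isomorphic to $P$. The change of equivalence relation in Theorems \ref{main abelian} and \ref{main amenable} is therefore forced. For example, let $Q=\rL^\infty(X) \rtimes \F_2$ for an ergodic pmp action which is not strongly ergodic. The decompositions of the non-McDuff factor $Q \ovt Q$ are not classifiable by countable structures up to $\sim$, yet there are only countably many of them up to stable isomorphism.

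Let us also say what is not proved here. We do not know whether $\Cab$ can be replaced in Theorem \ref{main abelian} by the class of all non-McDuff $\II_1$ factors. Also, when $P$ is arbitrary, that theorem counts the classes $[P]$ and makes no claim about the classes $[Q]$.

\tableofcontents

\section{Preliminaries}

\subsection*{The space of tensor factors}
For $P \in \TF(M)$, let $\sigma_P \in \Aut(M \ovt M)$ exchange the two copies of $P$ and act trivially on the two copies of $P^c$. The map $P \mapsto \sigma_P$ identifies $\TF(M)$ with a closed subset of the Polish group $\Aut(M \ovt M)$, and $P \sim Q$ if and only if $\sigma_P \sigma_Q$ is inner \cite[Theorem 3.1 and Proposition 3.5]{IM19}. If $M$ is a $\II_1$ factor, the trace preserving expectation onto $P^c$ is $E_{P^c}(x)=(\id \otimes \tau)(\sigma_P(x \otimes 1))$. Hence
\begin{equation} \label{convergence}
P_n \to A \text{ in } \TF(M) \quad \Longrightarrow \quad \|b-E_{P_n^c}(b)\|_2 \to 0 \text{ for all } b \in A^c.
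\end{equation}

\subsection*{Intertwining and relative amenability}
Let $X,Y$ be unital von Neumann subalgebras of a tracial von Neumann algebra $(M,\tau)$. Following Popa \cite{Po03}, we write $X \prec_M Y$ if there are projections $d \in X$ and $f \in Y$, a unital normal $*$-homomorphism $\psi : dXd \to fYf$ and a nonzero partial isometry $v \in fMd$ with $\psi(x)v=vx$ for all $x \in dXd$. This holds as soon as $\inf_{u \in \cU(X)} \|E_Y(u)\|_2>0$. It implies that $Y' \cap M \prec_M X' \cap M$ \cite[Lemma 3.5]{Va07}.

Following Ozawa and Popa \cite{OP07}, $X$ is \emph{amenable relative to} $Y$, written $X \lessdot_M Y$, if the basic construction $\langle M,Y \rangle$ has an $X$-central state which restricts to $\tau$ on $M$. We call $Y$ \emph{co-amenable} if $M \lessdot_M Y$. By Day's convexity argument, $X \lessdot_M Y$ if and only if for all $u_1,\dots,u_n \in \cU(X)$ and $\eta>0$ there is a positive $h \in \rL^1(\langle M,Y \rangle,\Tr)$ such that
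\begin{equation} \label{day}
\Tr(h)=1, \qquad \max_k \|u_k h u_k^*-h\|_1 \leq \eta, \qquad \| \Tr(h \, \cdot)|_M-\tau \| \leq \eta.
\end{equation}

\begin{prop} \label{facts}
Let $X,Y,Z \subset M$ be as above and let $C$ be a tracial von Neumann algebra.
\begin{itemize}
\item[$(\rm i)$] If $X \lessdot_M Y$ and $Y \lessdot_M Z$, then $X \lessdot_M Z$.
\item[$(\rm ii)$] The conditions $X \lessdot_M Y$, \ $X \lessdot_{M \ovt C} Y$ and $X \ovt C \lessdot_{M \ovt C} Y \ovt C$ are equivalent. In particular, if $X$ is amenable then $X \ovt C \lessdot_{M \ovt C} C$.
\item[$(\rm iii)$] If $M$ is a factor, $X$ is regular in $M$ and $X \prec_M Y$, then $X \lessdot_M Y$.
\end{itemize}
\end{prop}
\begin{proof}
Item $(\rm i)$ is \cite[Proposition 2.4]{OP07}, and $(\rm iii)$ follows from \cite[Lemmas 2.4 and 2.6]{DHI16}. In $(\rm ii)$, the last two basic constructions are $\langle M,Y \rangle \ovt \B(\rL^2(C))$ and $\langle M,Y \rangle \ovt C$. In one direction, restrict the state to $\langle M,Y \rangle$. In the other, take a limit of the states with densities $h \otimes e_{\C}$, respectively $h \otimes 1$, with $h$ as in \eqref{day}. The limit equals $\tau$ on $M \ovt C$, so its centrality passes to weak closures.
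\end{proof}

\subsection*{Central sequences}
Fix a free ultrafilter $\omega$ on $\N$. We will use the following result of Marrakchi, which builds on work of Ioana and Vaes \cite{IV15}.

\begin{prop}[{\cite[Proposition 5.2]{Ma17}}] \label{transfer}
If $D \subset N$ satisfies \eqref{central}, then $N' \cap (A \ovt N)^\omega \subset (A \ovt D)^\omega$ for every tracial von Neumann algebra $A$.
\end{prop}

\begin{prop} \label{examples}
\begin{itemize}
\item[$(\rm i)$] The classes $\Cab$, $\Cam$ and $\Creg$ contain the full $\II_1$ factors and are closed under tensor products and under passing to $\II_1$ tensor factors. Moreover $R \in \Creg$.
\item[$(\rm ii)$] Let $N=D \rtimes \Gamma$ be a $\II_1$ factor, where $\Gamma$ is ICC and non-inner amenable. Then $N \in \Cab$ if $D$ is abelian, and $N \in \Cam$ if $D$ is amenable.
\item[$(\rm iii)$] If $G$ is an infinite countable ICC linear group, then $L(G) \in \Creg$.
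\end{itemize}
\end{prop}
\begin{proof}
$(\rm i)$ Take $D=\C$ for full factors and $D=R$ for $R$. If $D_i \subset N_i$ satisfy \eqref{central} for $i=1,2$, then Proposition \ref{transfer} puts the central sequences of $N_1 \ovt N_2$ in $(D_1 \ovt N_2)^\omega \cap (N_1 \ovt D_2)^\omega=(D_1 \ovt D_2)^\omega$. The conditions on $D$ all pass to tensor products.

$(\rm ii)$ This is the argument of \cite{Ch81}. Let $(x_n) \in N' \cap N^\omega$ have $2$-norm one, and write $x_n=\sum_g x_{n,g}u_g$. Then $S \mapsto \lim_\omega \sum_{g \in S} \|x_{n,g}\|_2^2$ is a conjugation invariant mean on $\Gamma$. It must be $\delta_e$, so $(x_n) \in D^\omega$.

$(\rm iii)$ By \cite[Theorem 13]{TD14}, $G$ has an amenable normal subgroup $H$ such that $G/C_G(H)$ is amenable and every conjugation invariant mean on $G$ concentrates on $H$. Arguing as in $(\rm ii)$, we get \eqref{central} for $D=L(H)$. This subalgebra is regular, and its relative commutant contains the co-amenable subalgebra $L(C_G(H))$.
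\end{proof}

\begin{example}
Let $G=\Z^2 \rtimes \F_2$, where both generators act by the same hyperbolic matrix. Then $G$ is ICC and linear, being a subgroup of $(\Z^2 \rtimes \Z) \times \F_2$. The factor $L(G)=\rL^\infty(\T^2) \rtimes \F_2$ lies in $\Cab \cap \Creg$. It is not full, since the action factors through $\Z$.
\end{example}

\subsection*{Approximate unitary equivalence}
Two trace preserving embeddings $\phi,\psi : P \to M$ are \emph{approximately unitarily equivalent inside $M$} if there are $w_n \in \cU(M)$ with $\|w_n\phi(x)w_n^*-\psi(x)\|_2 \to 0$ for all $x \in P$. Our source of such unitaries is the following theorem of Haagerup.

\begin{thm}[{\cite[Theorem 4.2]{Ha84}}] \label{haagerup}
For all $n \in \N$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Let $u_1,\dots,u_n,v_1,\dots,v_n$ be unitaries in a $\II_1$ factor $M$. Suppose that a sequence $(a_i)$ in $M$ satisfies
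$$\sum_i a_i^*a_i=\sum_i a_ia_i^*=1 \quad \text{and} \quad \sum_i \|a_iu_k-v_ka_i\|_2^2<\delta \ \text{ for all } k.$$
Then there is $w \in \cU(M)$ with $\|wu_kw^*-v_k\|_2<\varepsilon$ for all $k$.
\end{thm}

\section{Amenability relative to a tensor factor}

This section contains the proof of Theorem \ref{main connes}. We combine a uniqueness lemma and an existence lemma by an intertwining argument in the style of Elliott \cite{El10}.

\begin{lem} \label{uniqueness}
For all $n \in \N$ and $\varepsilon>0$ there is $\delta(n,\varepsilon)>0$ with the following property. Let $A$ be a $\II_1$ factor, $B$ a tracial von Neumann algebra, and $u_k,v_k \in \cU(A)$ for $k \leq n$. If some $w \in \cU(A \ovt B)$ satisfies $\|wu_kw^*-v_k\|_2<\delta(n,\varepsilon)$ for all $k$, then some $w' \in \cU(A)$ satisfies $\|w'u_kw'^*-v_k\|_2<\varepsilon$ for all $k$.
\end{lem}
\begin{proof}
Choose an orthonormal basis $(b_i)$ of $\rL^2(B)$ consisting of self-adjoint elements of $B$, and expand $w=\sum_i a_i \otimes b_i$ with $a_i \in A$. Then $\sum_i a_i^*a_i=E_A(w^*w)=1$ and $\sum_i a_ia_i^*=E_A(ww^*)=1$. Moreover
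$$\sum_i \|a_iu_k-v_ka_i\|_2^2=\|wu_k-v_kw\|_2^2.$$
Apply Theorem \ref{haagerup}.
\end{proof}

\begin{lem} \label{existence}
Let $M=A \ovt B$ be a $\II_1$ factor and let $P \subset M$ satisfy $P \lessdot_M A$. For all $u_1,\dots,u_n \in \cU(P)$ and $\varepsilon>0$, there are $v_1,\dots,v_n \in \cU(A \ovt R)$ and $w \in \cU(M \ovt R)$ such that $\|wu_kw^*-v_k\|_2<\varepsilon$ for all $k$.
\end{lem}
\begin{proof}
Put $\widetilde{M}=M \ovt R$ and $\widetilde{A}=A \ovt R$. Fix a small $\eta>0$ and take $h$ as in \eqref{day} for $\langle M,A \rangle=A \ovt \B(\rL^2(B))$.

\emph{Step 1: the unitaries $v_k$.} Consider the $\II_\infty$ factor
$$\mathcal{M}=\langle M,A \rangle \ovt R \ovt \B(\ell^2)=\widetilde{A} \ovt \B(\rL^2(B) \otimes \ell^2)$$
with its product trace $\Tr$. Fix a trace preserving copy of $\rL^\infty(\R_+,\mathrm{d}s)$ in $R \ovt \B(\ell^2)$. The function $s \mapsto 1_{(s,\infty)}(h)$ then defines a projection $e \in \mathcal{M}$ with $\Tr(ex)=\Tr(hx)$ for all $x \in M$. In particular $\Tr(e)=1$. By \cite[Lemma 1.2.6]{Co75} and the Powers--St\o rmer inequality,
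$$\|u_keu_k^*-e\|_2^2 \leq 2\|u_kh^{1/2}u_k^*-h^{1/2}\|_2 \leq 2\eta^{1/2}.$$
Let $f=1 \otimes p \in \mathcal{M}$, where $p$ is a rank one projection on $\rL^2(B) \otimes \ell^2$. Since $\Tr(f)=1$, there is $V \in \mathcal{M}$ with $V^*V=f$ and $VV^*=e$. Write $V^*u_kV=y_kf$ with $y_k$ a contraction in $\widetilde{A}$, and $y_k=v_k|y_k|$ with $v_k \in \cU(\widetilde{A})$. Then
$$\|u_kV-Vv_k\|_2^2=2-2\tau(|y_k|) \leq 2-2\|y_k\|_2^2=\|u_keu_k^*-e\|_2^2.$$

\emph{Step 2: an almost bistochastic family.} As an $\widetilde{M}$-$\widetilde{A}$-bimodule,
$$\rL^2(\mathcal{M})f=\rL^2(\widetilde{A}) \otimes \rL^2(B) \otimes \ell^2=\rL^2(\widetilde{M}) \otimes \ell^2.$$
So $V$ is a sequence $(\xi_i)$ in $\rL^2(\widetilde{M})$ with $\sum_i \|\xi_i\|_2^2=1$ and
\begin{equation} \label{related}
\sum_i \|u_k\xi_i-\xi_iv_k\|_2^2 \leq 2\eta^{1/2} \quad \text{for all } k.
\end{equation}
Put $S=\sum_i \xi_i\xi_i^*$ and $T=\sum_i \xi_i^*\xi_i$ in $\rL^1(\widetilde{M})$. We have $\tau(Sx)=\Tr(ex)$ for $x \in M$, and $\tau(Ty)=\Tr(fy)=\tau(y)$ for $y \in \widetilde{A}$. Hence $\|E_M(S)-1\|_1 \leq \eta$ and $E_{\widetilde{A}}(T)=1$.

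Now $M=R' \cap \widetilde{M}$ and $\widetilde{A}=B' \cap \widetilde{M}$. So there are convex combinations $\sum_j \lambda_j r_jSr_j^*$ and $\sum_l \mu_l b_l^*Tb_l$, with $r_j \in \cU(R)$ and $b_l \in \cU(B)$, which are within $\eta$ of $E_M(S)$ and $E_{\widetilde{A}}(T)$ in $\|\cdot\|_1$. Replace $(\xi_i)$ by the family $((\lambda_j\mu_l)^{1/2}r_j\xi_ib_l)_{i,j,l}$. This preserves \eqref{related}, because $r_j$ commutes with $u_k$ and $b_l$ commutes with $v_k$. For the new family,
$$\|S-1\|_1 \leq 2\eta \quad \text{and} \quad \|T-1\|_1 \leq 2\eta.$$

\emph{Step 3: an exactly bistochastic family.} Let $g(t)=\max(1,t)^{-1/2}$ and $a_i=g(S)\xi_ig(T)$. Then $\sum_i a_ia_i^* \leq g(S)^2S \leq 1$, and likewise $\sum_i a_i^*a_i \leq 1$. In particular $a_i \in \widetilde{M}$. Since $t(1-g(t))^2 \leq |t-1|$, we have
\begin{equation} \label{cutoff}
\Big( \sum_i \|a_i-\xi_i\|_2^2 \Big)^{1/2} \leq \|S-1\|_1^{1/2}+\|T-1\|_1^{1/2} \leq 2(2\eta)^{1/2}.
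\end{equation}
The positive elements $X=1-\sum_i a_ia_i^*$ and $Y=1-\sum_i a_i^*a_i$ have the same trace, which is at most $4(2\eta)^{1/2}$. By \cite{KP70}, two positive elements of equal trace in a $\II_1$ factor can be written as $X=\sum_j c_jc_j^*$ and $Y=\sum_j c_j^*c_j$. Adjoin the $c_j$ to the family $(a_i)$. The enlarged family satisfies $\sum_i a_ia_i^*=\sum_i a_i^*a_i=1$ and, by \eqref{related} and \eqref{cutoff},
$$\sum_i \|u_ka_i-a_iv_k\|_2^2 \leq \big( \sqrt{2}\,\eta^{1/4}+4(2\eta)^{1/2} \big)^2+16(2\eta)^{1/2}.$$
The constant $\delta$ of Theorem \ref{haagerup} depends only on $n$ and $\varepsilon$. So that theorem applies if $\eta$ was chosen small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main connes}]
$(\rm i)$ Suppose that $P \lessdot_M A$. Take a dense sequence $(u_k)$ in $\cU(P)$ and a decreasing sequence $\delta_n \to 0$ with $0<\delta_n \leq \delta(n,2^{-n})$. Lemma \ref{existence} gives $w_n \in \cU(M \ovt R)$ and $v_{n,k} \in \cU(A \ovt R)$ with
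$$\|w_nu_kw_n^*-v_{n,k}\|_2<\delta_n/2 \quad \text{for } k \leq n.$$
The tuples $(v_{n+1,k})_{k \leq n}$ and $(v_{n,k})_{k \leq n}$ are conjugate in $(A \ovt R) \ovt A^c$ up to an error less than $\delta_n$. Apply Lemma \ref{uniqueness} inductively, replacing $w_{n+1}$ by $w'w_{n+1}$ and $v_{n+1,k}$ by $w'v_{n+1,k}w'^*$ for a suitable $w' \in \cU(A \ovt R)$. We may thus assume that $\|v_{n+1,k}-v_{n,k}\|_2<2^{-n}$ for $k \leq n$. Then $w_nu_kw_n^*$ converges to an element of $A \ovt R$ for each $k$. By density and linearity, $\phi(x)=\lim_n w_nxw_n^*$ exists in $A \ovt R$ for all $x \in P$. This is the required embedding.

Conversely, suppose that $\phi=\lim_n \Ad(w_n)|_P$ takes values in $A \ovt R$. The projections $h_n=w_n^*e_{A \ovt R}w_n \in \langle M,A \rangle \ovt R$ satisfy $\Tr(h_nx)=\tau(x)$ for $x \in M$, and
$$\|xh_n-h_nx\|_1 \leq 2\|w_nxw_n^*-\phi(x)\|_2 \to 0 \quad \text{for } x \in P.$$
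Any limit point of the states $\Tr(h_n \, \cdot)$ on $\langle M,A \rangle$ shows that $P \lessdot_M A$.

$(\rm ii)$ If $\alpha=\lim_n \Ad(w_n)$ witnesses $P \approx A$, then $\alpha^{-1}=\lim_n \Ad(w_n^*)$ on $A \ovt R$. So $(\rm i)$ gives $P \lessdot_M A$ and $A \lessdot_M P$.

Conversely, assume these two relations, and let a tilde denote the tensor product with $R$. By Proposition \ref{facts}, $\widetilde{P} \lessdot_{\widetilde{M}} \widetilde{A}$. Let $\phi_0 : \widetilde{P} \to A \ovt R \ovt R$ be given by $(\rm i)$. Fix an isomorphism $\gamma : R \ovt R \to R$ and put $\phi=(\id \otimes \gamma) \circ \phi_0 : \widetilde{P} \to \widetilde{A}$. The endomorphism $\gamma(\, \cdot \otimes 1)$ of $R$ is approximately inner, as is every unital endomorphism of $R$. Hence $\phi$ is approximately unitarily equivalent to the inclusion inside $\widetilde{M}$. By symmetry, there is $\psi : \widetilde{A} \to \widetilde{P}$ with the same property.

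It follows that $\psi\phi$ is approximately unitarily equivalent to $\id_{\widetilde{P}}$ inside $\widetilde{M}=\widetilde{P} \ovt P^c$. By Lemma \ref{uniqueness}, this already holds inside $\widetilde{P}$. In the same way, $\phi\psi$ is approximately unitarily equivalent to $\id_{\widetilde{A}}$ inside $\widetilde{A}$.

We can therefore choose inductively inner perturbations $\phi_n : \widetilde{P} \to \widetilde{A}$ of $\phi$ and $\psi_n : \widetilde{A} \to \widetilde{P}$ of $\psi$, and increasing finite sets $F_n$ and $G_n$ with dense unions in the unit balls of $\widetilde{P}$ and $\widetilde{A}$, such that $\phi_n(F_n) \subset G_n$, $\psi_n(G_n) \subset F_{n+1}$ and
$$\|\psi_n\phi_n(x)-x\|_2 \leq 2^{-n} \ \ (x \in F_n), \qquad \|\phi_{n+1}\psi_n(y)-y\|_2 \leq 2^{-n} \ \ (y \in G_n).$$
All these maps are $\|\cdot\|_2$-isometric. So $\|\phi_{n+1}(x)-\phi_n(x)\|_2 \leq 2^{1-n}$ on $F_n$, and $\|\psi_{n+1}(y)-\psi_n(y)\|_2 \leq 2^{1-n}$ on $G_n$. Thus $(\phi_n)$ and $(\psi_n)$ converge pointwise to mutually inverse isomorphisms. The limit of $(\phi_n)$ is approximately unitarily equivalent to $\phi$, hence to the inclusion. This proves that $P \approx A$.
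\end{proof}

\section{Local rigidity of tensor factors}

We now use \eqref{central} to control all tensor factors close to a given one. Theorem \ref{main amenable} then follows from a separability argument, as in \cite[Section 5]{IM19}.

\begin{prop} \label{local}
Let $M=A \ovt B$ and $N=B \ovt C$ be $\II_1$ factors, and let $D \subset N$ be an amenable subalgebra satisfying \eqref{central}. Put $L=M \ovt C=A \ovt N$. Then $A$ has a neighborhood $\cV$ in $\TF(M)$ such that for every $P \in \cV$:
\begin{itemize}
\item[$(\rm i)$] $P \prec_L A \ovt D$ and $D' \cap N \prec_L P^c \ovt C$, where $P^c=P' \cap M$.
\item[$(\rm ii)$] $P \lessdot_M A$.
\item[$(\rm iii)$] If $D$ is regular and $D' \cap N$ is co-amenable in $N$, then $B \lessdot_M P^c$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\cV$ be the set of all $P \in \TF(M)$ such that $\|u-E_{A \ovt D}(u)\|_2 \leq 1/2$ for all $u \in \cU(P)$. Suppose that $\cV$ is not a neighborhood of $A$. Then there are $P_n \to A$ and $u_n \in \cU(P_n)$ with $\|u_n-E_{A \ovt D}(u_n)\|_2>1/2$. By \eqref{convergence},
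$$\|u_nb-bu_n\|_2 \leq 2\|b-E_{P_n^c}(b)\|_2 \to 0 \quad \text{for all } b \in B.$$
Since $u_n$ also commutes with $C$, we get $(u_n) \in N' \cap (A \ovt N)^\omega$. This contradicts Proposition \ref{transfer}. Now fix $P \in \cV$.

$(\rm i)$ The first relation is Popa's criterion. The second follows by taking relative commutants in $L$.

$(\rm ii)$ A tensor factor is regular, so Proposition \ref{facts} gives $P \lessdot_L A \ovt D$. It also gives $A \ovt D \lessdot_L A$. Hence $P \lessdot_L A$, and so $P \lessdot_M A$.

$(\rm iii)$ The algebra $D' \cap N$ commutes with $A$ and is normalized by the normalizer of $D$ in $N$. It is therefore regular in $L$. By $(\rm i)$ and Proposition \ref{facts},
$$B \ovt C=N \lessdot_L D' \cap N \lessdot_L P^c \ovt C,$$
and so $B \lessdot_M P^c$.
\end{proof}

\begin{lem} \label{pigeonhole}
Let $(x_i)_{i \in I}$ be points of a second countable space, and let $\cV_i$ be a neighborhood of $x_i$. Then $I$ has a countable partition such that $x_i \in \cV_j$ whenever $i$ and $j$ lie in the same part.
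\end{lem}
\begin{proof}
Choose $U_i$ in a fixed countable base with $x_i \in U_i \subset \cV_i$. Put $i$ and $j$ in the same part when $U_i=U_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main amenable}]
$(\rm i)$ To each $A \in \TF(M)$ with $A^c \in \Cam$, attach a neighborhood as in Proposition \ref{local}, and apply Lemma \ref{pigeonhole}. If $P$ and $A$ lie in the same part, then $P \lessdot_M A$ and $A \lessdot_M P$. So $P \approx A$ by Theorem \ref{main connes}. If $M \in \Cam$, then every $P^c$ is either in $\Cam$ or a matrix algebra, and in the second case $P \approx M$.

$(\rm ii)$ Do the same for all $A$ with $A^c \in \Creg$, choosing $D$ as in the definition of $\Creg$. If $P$ and $A$ lie in the same part, then $P^c$ and $A^c$ are amenable relative to each other by Proposition \ref{local}$(\rm iii)$. So $P^c \approx A^c$.

The last assertion follows from $(\rm i)$ and $(\rm ii)$, since $\Creg \subset \Cam$.
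\end{proof}

\section{Central sequences in abelian subalgebras}

Here we prove Theorem \ref{main abelian}. We first extract from the tracial situation a statement that involves only the bimodule ${}_Q\rL^2(M)_B$ of the two complementary factors. That statement can then be transported to factors of any type. Relative commutants of intertwined abelian subalgebras are used in a similar way in \cite{IS18}.

\begin{lem} \label{amenable commutant}
Let $M=A \ovt B=P \ovt Q$ and $N=B \ovt C$ be $\II_1$ factors, let $D \subset N$ be maximal abelian, and put $L=M \ovt C$. Suppose that $D \prec_L Q \ovt C$ and $A \lessdot_M P$. Then there are projections $d \in D$ and $f \in Q \ovt C$, a unital normal $*$-homomorphism $\psi : Dd \to f(Q \ovt C)f$ and a nonzero $v \in fLd$ such that $\psi(x)v=vx$ for all $x \in Dd$, and such that
$$E=\psi(Dd)' \cap f(Q \ovt C)f$$
is amenable.
\end{lem}
\begin{proof}
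Take $d,f,\psi$ and a partial isometry $v$ witnessing $D \prec_L Q \ovt C$, and define $E$ as above. We have $\psi(Dd)' \cap fLf=P \ovt E$ and $(Dd)' \cap dLd=A \ovt Dd$. Hence $r=vv^*$ belongs to $P \ovt E$, and $v^*(P \ovt E)v \subset A \ovt D$.

Choose a nonzero projection $z \in \mathcal{Z}(E)=\mathcal{Z}(P \ovt E)$ on which the center valued trace of $r$ is bounded away from $0$. By comparison of projections, there are finitely many partial isometries $w_i \in P \ovt E$ with $w_i^*w_i \leq r$ and $\sum_i w_iw_i^*=z$. The elements $s_i=w_iv$ satisfy
$$\sum_i s_is_i^*=z \quad \text{and} \quad s_i^*Es_j \subset A \ovt D.$$

By Proposition \ref{facts}, we have $A \ovt D \lessdot_L A \lessdot_L P$. So there is an $(A \ovt D)$-central state $\Phi$ on $\langle L,P \rangle=P \ovt \B(\rL^2(Q \ovt C))$ with $\Phi|_L=\tau$. For $T \in \B(\rL^2(Q \ovt C))$, put $\Psi(T)=\sum_i \Phi(s_i^*Ts_i)$. For $x \in E$ we get $\Psi(x)=\tau(xz)$ and
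$$\Psi(xT)=\sum_{i,j} \Phi\big((s_i^*xs_j)(s_j^*Ts_i)\big)=\sum_{i,j} \Phi\big((s_j^*Ts_i)(s_i^*xs_j)\big)=\Psi(Tx).$$
Thus $Ez$ has a hypertrace and is amenable. Finally $zv \neq 0$, because $s_i=w_izv$. Replace $f$, $\psi$ and $v$ by $z$, $z\psi(\cdot)$ and $zv$. This replaces $E$ by $Ez$.
\end{proof}

\begin{lem} \label{disintegration}
Let $M=A \ovt B=P \ovt Q$ be a factor of any type, with $B$ and $Q$ of type $\II_1$. Let $C$ be a finite factor and let $D \subset B \ovt C$ be maximal abelian. Let $\psi : Dd \to f(Q \ovt C)f$ be a unital normal $*$-homomorphism whose range has amenable relative commutant $E$. Suppose that a nonzero $\xi \in f\rL^2(M \ovt C)d$ satisfies $\psi(x)\xi=\xi x$ for all $x \in Dd$. Then $[A]=[P]$ or $[A]=[P \ovt R]$.
\end{lem}
\begin{proof}
Let $\xi=v|\xi|$ be the polar decomposition in the standard form of $M \ovt C$. For $x \in \cU(Dd)$ we have $\psi(x)\xi x^*=\xi$, so $\psi(x)vx^*=v$ by uniqueness of the polar decomposition. Therefore $e=v^*v \in A \ovt Dd$ and $r=vv^* \in P \ovt E$, and $\Ad(v)$ is an isomorphism
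$$e(A \ovt Dd)e \cong r(P \ovt E)r.$$
Compare the central decompositions of the two sides. The fibers on the left are corners of $A$. The fibers on the right are corners of $P \ovt F$, where $F$ is an amenable finite factor, hence a matrix algebra or $R$ \cite{Co75}. The conclusion follows from the uniqueness of the central decomposition.
\end{proof}

\begin{lem} \label{tracial model}
Let $M$ be any factor and let $(Q_i)_{i \in I}$ be a family of tensor factors of type $\II_1$. Then there are a $\II_1$ factor $M_0$ with separable predual and embeddings of the $Q_i$ as tensor factors of $M_0$ such that, for all $i,j \in I$,
$$\rL^2(M) \otimes \ell^2 \cong \rL^2(M_0) \otimes \ell^2 \quad \text{as } Q_i\text{-}Q_j\text{-bimodules.}$$
\end{lem}
\begin{proof}
Replacing $M$ by $M \ovt R_\infty$ only changes the multiplicity of these bimodules. So we may assume that $M$ is of type $\III_1$. Its continuous core $c(M)$ is then a $\II_\infty$ factor, and the inclusion $M \subset c(M)$ does not depend on the state used to construct it.

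Choose a faithful normal state of the form $\varphi_j \otimes \tau$ on $M=Q_j^c \ovt Q_j$. Its modular group $\sigma$ acts trivially on $Q_j$, so $c(M)=c(Q_j^c) \ovt Q_j$. Moreover $\rL^2(c(M))=\rL^2(\R,\rL^2(M))$, with $M$-$M$-bimodule structure $(x\xi y)(t)=x\xi(t)\sigma_t(y)$. As an $M$-$Q_j$-bimodule, this is $\rL^2(M) \otimes \ell^2$.

Fix a nonzero finite projection $p \in c(M)$ and put $M_0=pc(M)p$. For each $i$, choose a projection $p_i$ in the $\II_\infty$ factor $Q_i' \cap c(M)$ and a partial isometry $w_i \in c(M)$ with $w_i^*w_i=p_i$ and $w_iw_i^*=p$. Then $x \mapsto w_ixw_i^*$ embeds $Q_i$ as a tensor factor of $M_0$. As a $Q_i$-$Q_j$-bimodule, $\rL^2(M_0) \cong p_i\rL^2(c(M))p_j$, and the infinite multiple of the latter is $\rL^2(c(M))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main abelian}]
Suppose that the set in the statement is uncountable. After replacing $M$ by $M \ovt \B(\ell^2)$, we get uncountably many decompositions $M=P_i \ovt Q_i$ with $Q_i \in \Cab$ and with the classes $[P_i]$ pairwise distinct. For each $i$, fix a finite factor $C_i$ and an abelian subalgebra $D_i \subset Q_i \ovt C_i$ satisfying \eqref{central}. We may take $D_i$ maximal abelian.

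Embed the $Q_i$ in $M_0$ as in Lemma \ref{tracial model} and put $A_i=Q_i' \cap M_0$. Let $\cV_i \subset \TF(M_0)$ be the neighborhood of $A_i$ given by Proposition \ref{local}. By Lemma \ref{pigeonhole}, there are $i \neq j$ with $A_i \in \cV_j$ and $A_j \in \cV_i$. These two memberships give, respectively,
$$D_j \prec_{M_0 \ovt C_j} Q_i \ovt C_j \quad \text{and} \quad A_j \lessdot_{M_0} A_i.$$
Lemma \ref{amenable commutant} provides $\psi : D_jd \to f(Q_i \ovt C_j)f$ with amenable relative commutant, together with a nonzero intertwining vector in $f(\rL^2(M_0) \otimes \rL^2(C_j))d$. By Lemma \ref{tracial model}, the same $\psi$ has a nonzero intertwining vector in $f(\rL^2(M) \otimes \rL^2(C_j))d$. Lemma \ref{disintegration} now applies in $M$. As $[P_j] \neq [P_i]$, it gives $[P_j]=[P_i \ovt R]$. By symmetry $[P_i]=[P_j \ovt R]$. But then
$$[P_i]=[P_i \ovt R \ovt R]=[P_i \ovt R]=[P_j],$$
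a contradiction.

Item $(\rm i)$ is immediate. For $(\rm ii)$, suppose that $[P \ovt Q]=[M]$ with $M \in \Cab$. Then $P$ and $Q$ are semifinite. If one of them is of type $\mathrm{I}$, the pair is $([\C],[M])$ or $([M],[\C])$. Otherwise we can choose representatives of type $\II_1$ with $P \ovt Q \cong M$. Both lie in $\Cab$, so the first part applies to each coordinate.
\end{proof}

\section{Tensor products of two non-full factors}

It remains to prove Theorem \ref{main criterion}. Recall that a bounded sequence $(x_n)$ in a factor $P$ is \emph{centralizing} if $\|x_n\varphi-\varphi x_n\| \to 0$ for all $\varphi \in P_*$. Such a sequence asymptotically commutes with every element of $P$ in the $*$-strong topology \cite{Co74}.

\begin{lem} \label{symmetries}
A non-full factor $P$ contains a centralizing sequence $(a_n)$ of pairwise commuting self-adjoint unitaries which converges weakly to a scalar $\lambda \in (-1,1)$.
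\end{lem}
\begin{proof}
The asymptotic centralizer $P_\omega$ is a nontrivial von Neumann algebra \cite{Co74}. Lift a nontrivial projection and pass to a subsequence. This gives a centralizing sequence $(s_k)$ of self-adjoint unitaries converging weakly to some $\lambda \in (-1,1)$.

Fix a separating unit vector $\xi \in \rL^2(P)$. Suppose that $a_1,\dots,a_{n-1}$ have been chosen, and let $q_j$ be the minimal projections of the abelian algebra they generate. The self-adjoint contractions $y_k=\sum_j q_js_kq_j$ commute with $a_1,\dots,a_{n-1}$, and $\|(y_k-s_k)\xi\| \to 0$. With the convention $\sgn(0)=1$, it follows that
$$\|(\sgn(y_k)-y_k)\xi\|^2 \leq 1-\|y_k\xi\|^2 \to 0.$$
Take $a_n=\sgn(y_{k_n})$ with $k_n \geq n$ so large that $\|(a_n-s_{k_n})\xi\| \leq 1/n$. Then $a_n-s_{k_n} \to 0$ $*$-strongly, so $(a_n)$ has the required properties.
\end{proof}

An equivalence relation on a Polish space is \emph{classifiable by countable structures} if it is Borel reducible to isomorphism of countable structures in some countable language. We use the following consequence of Hjorth's turbulence theory \cite[Chapter 3]{Hj00}. If a Borel map from $\R^\N$ to countable structures sends each coset of $\ell^1$ into one isomorphism class, then it sends a comeager set into one isomorphism class. The other descriptive set theoretic facts below can be found in \cite{Ke95}.

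\begin{proof}[Proof of Theorem \ref{main criterion}]
The implication $(\rm ii) \Rightarrow (\rm i)$ follows from \cite[Theorem A]{IM19}, since $P \sim Q$ if and only if $P^c \sim Q^c$. The classes of $\sim$ are Borel because $\Inn(M \ovt M)$ is Borel, so $(\rm i) \Rightarrow (\rm iii)$.

Now assume that $M=P \ovt Q$ with $P$ and $Q$ non-full. We show that $(\rm iii)$ fails and prove the last assertion. Take sequences $a_n \to \lambda$ in $P$ and $b_n \to \mu$ in $Q$ as in Lemma \ref{symmetries}. The commuting self-adjoint unitaries $h_n=a_n \otimes b_n$ form a centralizing sequence in $M$. After passing to a subsequence, $\sum_n \|h_n\varphi-\varphi h_n\|<\infty$ for all $\varphi$ in a dense subset of $M_*$. Since $e^{\ri sh_n}=\cos s+\ri (\sin s)h_n$, we have
$$\|\varphi \circ \Ad(e^{\ri sh_n})-\varphi\| \leq \|h_n\varphi-\varphi h_n\| \quad \text{for all } s \in \R.$$
These automorphisms commute, so
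$$\theta_t=\lim_m \Ad \exp\Big( \ri \sum_{n \leq m} t_nh_n \Big)$$
exists for every $t \in \R^\N$ and defines a continuous homomorphism $\theta : \R^\N \to \overline{\Inn}(M)$.

Put $P_t=\theta_t(P)$ and $\Theta_t=\sigma_{P_t}\sigma_P$. We use superscripts for the two copies of $M$ in $M \ovt M$. From $\sigma_{P_t}=(\theta_t \otimes \theta_t)\sigma_P(\theta_t \otimes \theta_t)^{-1}$, we obtain
$$\Theta_t=\lim_m \Ad \exp\Big( \ri \sum_{n \leq m} t_nk_n \Big), \qquad k_n=\big(a_n^{(1)}-a_n^{(2)}\big)\big(b_n^{(1)}-b_n^{(2)}\big).$$
Hence $\Theta$ is a continuous homomorphism, $t \mapsto P_t$ is continuous, and
$$H=\{ t \in \R^\N \mid \Theta_t \text{ is inner} \}$$
is a Borel subgroup containing $\ell^1$. We have $P_s \sim P_t$ if and only if $s-t \in H$.

We claim that $H \neq \R^\N$. Otherwise $\Theta$ lifts to a homomorphism from $\R^\N$ to the Polish group $\cU(M \ovt M)/\T$. The lift has closed graph, so it is continuous. Since $\frac{\pi}{4}\delta_n \to 0$ in $\R^\N$, there are $z_n \in \T$ with $z_n\exp(\ri \pi k_n/4) \to 1$ strongly. But the spectrum of $k_n$ lies in $\{0,\pm 4\}$, so
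$$\exp(\ri \pi k_n/4)=1-\tfrac{1}{8}k_n^2=1-\tfrac{1}{2}\big(1-a_n^{(1)}a_n^{(2)}\big)\big(1-b_n^{(1)}b_n^{(2)}\big).$$
This converges weakly to the scalar $1-\frac{1}{2}(1-\lambda^2)(1-\mu^2)$, which has modulus less than $1$. The contradiction proves the claim.

So $H$ is a proper dense Borel subgroup of $\R^\N$, and it is meager by Pettis' theorem. By Mycielski's theorem it has continuum many cosets, which proves the last assertion. Finally, suppose that $\sim$ were classifiable by countable structures. Compose a reduction with $t \mapsto P_t$ and apply Hjorth's theorem. We find a comeager set contained in one coset of $H$, which is impossible.
\end{proof}

\end{document}
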